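# A sharp bound on the quantum to classical transition in the Hořava-Lifshitz quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minisuperspace Hořava-Lifshitz (HL) universe with curvature, radiation and stiff matter has quasi-Gaussian states whose Wigner functions accompany the classical trajectories. Here it is determined how classical *any* pure state of this model can be. The Wigner function is compared with an arbitrary Liouville ensemble of the same purity, and the squared difference is averaged along the classical trajectories. For a large stiff matter parameter $\alpha$, its smallest possible value is $[41/384+o(1)]/\alpha$. Quasi-Gaussian states of every energy attain this value, and any state that approaches it must approach a quasi-Gaussian one. At every real $\alpha>1$, the quasi-Gaussian states are also the exact and only minimizers of three measures of the quantum distortion of the Wigner current. Finally, a non-perturbative bound on the effect of a cosmological constant rules out an earlier estimate of the age of the Universe from tunneling.

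## I. Introduction

A quantum description of the Universe has to account for the success of classical cosmology. In the Wheeler-DeWitt (WdW) framework [1], the question can be posed in phase space: does the Wigner function evolve like an ensemble of classical universes? HL gravity [2] is a convenient setting for it. Its higher curvature terms act as radiation and stiff matter, and they allow for oscillating universes with a solvable minisuperspace quantization [3,4].

Bernardini, Leal and Bertolami [5] studied this model through a quasi-Gaussian superposition of stationary states. They reduced its Wigner function to a finite sum for half-integer values of the stiff matter parameter $\alpha$, and matched it to a classical trajectory. Their plots show that the quantum part of the Wigner current decreases with $\alpha$. These superpositions are the $SU(1,1)$ coherent states of the singular oscillator [6], and related exact coherent states have since been proposed for bouncing cosmologies [7]. The Wigner flow analysis has been extended to other pure and thermal states [8], and to other minisuperspace settings [9].

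Those works evaluate selected states. They leave open whether some other wave function of the Universe is more classical. General semiclassical theory does not settle this either. It gives upper bounds for wave packets [10] and in Wasserstein distance [11], as well as decoherence thresholds tested on particular examples [12]. To our knowledge, no sharp lower bound valid for all pure states has been available.

Such a bound is obtained here. Let $D$ be the distance between the Wigner function of a state $\psi$ and a classical ensemble, defined in Eq. (7). Let $\varepsilon(\psi)$ be the infidelity between $\psi$ and the nearest quasi-Gaussian state. For vanishing cosmological constant, it will be shown that

$$
\alpha D^2\;\ge\;\frac{41}{384}\Big(1+\frac{\varepsilon(\psi)}{2}\Big)-o(1),\qquad \alpha\to\infty, \tag{1}
$$

uniformly over all pure states and all ensembles of the same purity. No restriction is placed on energy or localization. The constant $41/384$ is attained by the quasi-Gaussian states. A counterpart for the Wigner currents, Eq. (20), holds exactly at every $\alpha>1$.

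Several ingredients are borrowed. Passing to two copies of the state is a device from sharp Strichartz inequalities [13]. The time average in Section IV is a two-particle version of known smoothing identities for the oscillator [14]. The estimate of $\varepsilon$ rests on a theorem of Kulikov [15], and stability estimates of that type are known [16].

The paper is arranged as follows. Section II fixes the model and the distance. Section III constructs the classical partner of a quasi-Gaussian state and computes their distance. Section IV treats arbitrary states, first through the Wigner currents and then through $D$. The cosmological constant is considered in Section V, and conclusions are drawn in Section VI. Two technical estimates are proved in Appendices I and II.

## II. HL quantum cosmology in the minisuperspace limit

For the closed projectable HL universe, the WdW equation reads [3]

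$$
\Big(-\frac{d^2}{da^2}+g_Ca^2-g_\Lambda a^4-g_R-\frac{g_S}{a^2}\Big)\psi=0 .
$$

As in Ref. [5], time is taken to be conjugate to the radiation energy. Set $x=g_C^{1/4}a$, $\ell=g_\Lambda g_C^{-3/2}$ and $g_S=-\gamma^2$, with $\gamma^2=\alpha^2-1/4$. Dropping additive constants, one has

$$
i\partial_\tau\psi=\Big(H-\frac{\ell x^4}{2}\Big)\psi,\qquad H=\frac{p^2}{2}+V(x),\qquad V=\frac{x^2}{2}+\frac{\gamma^2}{2x^2}, \tag{2}
$$

on $x>0$. The phase $\omega\tau$ of Ref. [5] is our $2\tau$. Throughout, $\alpha>1$ is real and states are normalized. Until Section V, $\ell=0$.

The eigenfunctions of $H$ are $\varphi_n\propto x^{\alpha+1/2}e^{-x^2/2}L_n^\alpha(x^2)$, with energies $2n+\alpha+1$. A classical orbit of energy $E$ is $x^2=E-\sqrt{E^2-\gamma^2}\cos2(\tau-\tau_0)$. Every orbit has period $\pi$ and satisfies

$$
\int_0^\pi\frac{d\tau}{x^2(\tau)}=\frac{\pi}{\gamma}. \tag{3}
$$

Extend $\psi$ by zero to $x<0$. The Wigner function is

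$$
W=\frac1\pi\int dy\,e^{-2ipy}\,u(x,y;\tau),\qquad u=\psi(x+y)\,\psi^*(x-y).
$$

We call $u$ the kernel of $W$, and use the same word for other phase-space functions. With $s=y/x$, the kernel obeys, for $|s|<1$,

$$
i\partial_\tau u=-\tfrac12\partial_x\partial_yu+2y\Big[x-\frac{\gamma^2}{x^3}U(s)\Big]u,\qquad U(s)=\frac1{(1-s^2)^2}. \tag{4}
$$

The kernel $v$ of a solution $f$ of the Liouville equation obeys Eq. (4) with $U$ replaced by $1$, for all real $s$. Hence the quantum part of the Wigner current, $\Delta J_p=J_p+V'W$, has the kernel

$$
\gamma^2x^{-3}\,[U(s)-1]\,u . \tag{5}
$$

This is the integral form of the current [17]. It contains all orders of the Moyal series.

By a *classical ensemble* we mean any real solution $f$ of the Liouville equation with the purity of $W$, that is, $2\pi\iint f^2\,dx\,dp=1$. Positivity is not required. In particular, $f$ may be the classical evolution of $W$ itself from any instant. Both $W$ and $f$ have period $\pi$, so one period describes their whole history. Define

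$$
\langle\!\langle F_1,F_2\rangle\!\rangle=2\gamma\int_0^\pi d\tau\iint\frac{dx\,dp}{x^2}\,F_1F_2 , \tag{6}
$$

$$
D^2=\langle\!\langle W-f,\,W-f\rangle\!\rangle . \tag{7}
$$

By Eq. (3), $\gamma\,d\tau/(\pi x^2)$ is a probability measure on every classical trajectory. It is proportional to the time read by a homogeneous massless test scalar field. Thus $D^2$ is the Hilbert-Schmidt discrepancy $2\pi\iint(W-f)^2$, averaged along each trajectory with that clock. Since the flow preserves area, $\langle\!\langle f,f\rangle\!\rangle=1$.

## III. Wigner function of a quasi-Gaussian superposition and its classical partner

The quasi-Gaussian states are

$$
\psi_z\propto x^{\alpha+1/2}e^{-x^2/2}\sum_nz^nL_n^\alpha(x^2)\propto x^{\alpha+1/2}e^{-(\mu+i\tilde\mu)x^2/2},\qquad \mu+i\tilde\mu=\frac{1+z}{1-z},
$$

with $|z|<1$. The infidelity in Eq. (1) is $\varepsilon(\psi)=1-\sup_z|\langle\psi,\psi_z\rangle|^2$. Up to a phase and a shift of time, the evolution is $z=e^{-\beta-2i\tau}$, with $0<\beta\le\infty$. It follows that

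$$
\mu=\frac{\sinh\beta}{\cosh\beta-\cos2\tau},\qquad \dot\mu=2\mu\tilde\mu,\qquad \dot{\tilde\mu}=1-\mu^2+\tilde\mu^2,\qquad \int_0^\pi\mu\,d\tau=\pi .
$$

The mean energy is $\mathcal E=(\alpha+1)\coth\beta$.

Introduce the canonical variables of the Lewis-Niederer transformation [18],

$$
X=\sqrt\mu\,x,\qquad P=(p+\tilde\mu x)/\sqrt\mu .
$$

Then $W(x,p;\tau)=W_0(X,P)$, where $W_0$ is the Wigner function of $\varphi_0$. Along a classical trajectory one finds $\dot X=\mu P$ and $\dot P=-\mu V'(X)$, so $H(X,P)$ is conserved. Therefore

$$
f(x,p;\tau)=f_0(X,P),\qquad f_0\propto e^{-H}, \tag{8}
$$

is a positive classical ensemble. Since $d\tau/x^2=\mu\,d\tau/X^2$, the distance does not depend on $\beta$:

$$
D^2=2\iint\frac{\gamma}{x^2}\,(u_0-v_0)^2\,dx\,dy,\qquad u_0\propto(x^2-y^2)_+^{\alpha+1/2}e^{-x^2-y^2},\qquad v_0\propto e^{-V(x)-2y^2}.
$$

Both kernels have squared norm $1/2$.

Put $x=\sqrt\alpha+A/\sqrt8$ and $y=B/\sqrt8$. On $|A|,|B|\le\alpha^{1/10}$, Taylor expansion gives

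$$
\ln u_0=\text{const}-\frac{A^2+B^2}{4}+\frac{A+A^3/12+AB^2/4}{\sqrt{8\alpha}}+\dots,
$$

$$
\ln v_0=\text{const}-\frac{A^2+B^2}{4}+\frac{A^3/4}{\sqrt{8\alpha}}+\dots,
$$

with remainders $O(\alpha^{-1}(1+|A|+|B|)^4)$.

The rest of the plane is negligible. Indeed, $\ln\varphi_0$, $\ln(\varphi_0/\sqrt x)$, $-V$ and $-V-\ln x$ have second derivatives at most $-1/2$, and maxima within $O(1)$ of $\sqrt\alpha$. Also $x^2\ge(x+y)(x-y)$. Hence both kernels, with or without the factor $\sqrt\gamma/x$, are bounded by $Ce^{-c(A^2+B^2)}$ uniformly in $\alpha$.

The corrections of order $\alpha^{-1/2}$ are odd in $A$, so the two constants agree up to $O(1/\alpha)$. For independent standard normal variables $A$ and $B$, the mean of $(A-A^3/6+AB^2/4)^2$ is $41/48$. Consequently,

$$
\boxed{\,D^2=\frac{41}{384\,\alpha}\,[1+o(1)]\quad\text{for every quasi-Gaussian state and its partner (8).}\,} \tag{9}
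$$

The same calculation without the weight shows that $2\pi\iint(W-f)^2dx\,dp$ has this asymptotic value at every instant. By the triangle inequality, $W$ stays within twice the corresponding distance of its own classical evolution, for all times and energies.

## IV. HL Wigner flow and quantum distortions of arbitrary states

Write $x_1=x+y$ and $x_2=x-y$, and set

$$
r=x_1^2+x_2^2,\qquad t=\frac{x_1^2-x_2^2}{r}=\frac{2s}{1+s^2}.
$$

A function of $s\in(-1,1)$ will also be regarded as a function of $t\in(-1,1)$. To any state associate the measure

$$
\nu_\psi[G]=\frac\alpha\pi\int_0^\pi d\tau\iint dx_1dx_2\;G(t)\,|\psi(x_1)\psi(x_2)|^2\;\frac12\Big(\frac1{x_1^2}+\frac1{x_2^2}\Big). \tag{10}
$$

The last factor equals $2/[r(1-t^2)]$. It also equals $1/[x^2g(s)]$, where

$$
g(s)=\frac{(1-s^2)^2}{1+s^2}\le1 .
$$

If $F_1$ and $F_2$ have kernels $K_1(s)u$ and $K_2(s)u$, Parseval's identity gives

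$$
\langle\!\langle F_1,F_2\rangle\!\rangle=\frac\gamma\alpha\,\nu_\psi[K_1^*K_2\,g]. \tag{11}
$$

### Exact decomposition

Let $P_m(t)$ be the orthonormal polynomials for the weight $(1-t^2)^\alpha$, and let $k_m=2m+2\alpha+1$. Consider

$$
\Phi_{mn}\propto(x_1x_2)^{\alpha+1/2}\,r^mP_m(t)\,L_n^{k_m}(r)\,e^{-r/2}.
$$

One has $(x_1x_2)^{2\alpha+1}dx_1dx_2\propto r^{2\alpha+1}(1-t^2)^\alpha dr\,dt$, so these functions are orthonormal. Their polynomial parts have degree $m+n$ in $(x_1^2,x_2^2)$. Hence those with $m+n=N$ span the same space as the products $\varphi_j\otimes\varphi_{N-j}$. They form an eigenbasis of $H_1+H_2$, with energies $2N+2\alpha+2$. The weights

$$
p_m=\sum_n|\langle\Phi_{mn},\psi\otimes\psi\rangle|^2
$$

are conserved and sum to one. A quasi-Gaussian state has $p_0=1$.

The time integral in Eq. (10) keeps only terms with $m+n=m'+n'$. Let $R_{mn}\propto r^{k_m/2}e^{-r/2}L_n^{k_m}(r)$ be normalized in $L^2(dr)$. For those terms,

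$$
\int_0^\infty R_{mn}R_{m'n'}\,\frac{dr}{r}=\frac{\delta_{mm'}}{k_m}.
$$

For $m'>m$ this holds because $r^{m'-m-1}L_{n'}^{k_{m'}}$ has degree $n-1$, and is therefore orthogonal to $L_n^{k_m}$. The diagonal value follows from $L_n^k=\sum_{j\le n}L_j^{k-1}$. One obtains

$$
\nu_\psi=\sum_mp_m\,\nu_m,\qquad \nu_m(t)=\frac{2\alpha}{k_m}P_m^2(t)\,(1-t^2)^{\alpha-1}. \tag{12}
$$

The identity extends from finite sums to all states by density, and to unbounded $G\ge0$ by monotone convergence.

### Ordering of the measures

Put $b_m^2=m(m+2\alpha)/(k_mk_{m-1})$, with $b_0=0$. The standard Gegenbauer relations [19] read

$$
tP_m=b_{m+1}P_{m+1}+b_mP_{m-1},
$$

$$
(1-t^2)P_m'=-mtP_m+k_mb_mP_{m-1},\qquad (1-t^2)P_{m-1}'=(m+2\alpha)tP_{m-1}-k_{m-1}b_mP_m .
$$

The last two give

$$
\frac{d}{dt}\big[(1-t^2)^\alpha P_mP_{m-1}\big]=b_m(1-t^2)^{\alpha-1}\big(k_mP_{m-1}^2-k_{m-1}P_m^2\big).
$$

With $A_m=b_mP_mP_{m-1}$ and $c_m=2\alpha/[m(m+2\alpha)]$, this integrates to

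$$
\int_t^1(\nu_m-\nu_{m-1})=c_m(1-t^2)^\alpha A_m(t). \tag{13}
$$

A beta integral shows that $\nu_0$ has mass one. By Eq. (13) at $t=-1$, every $\nu_m$, and hence $\nu_\psi$, is a probability measure.

The recurrence gives $A_j+A_{j+1}=tP_j^2$, with $A_0=0$. Summing Eq. (13), one finds

$$
\int_t^1(\nu_m-\nu_0)=(1-t^2)^\alpha\,t\sum_{j=0}^{m-1}w_jP_j^2(t),\qquad w_j=c_{j+1}-c_{j+2}+\dots\pm c_m .
$$

The $c_j$ decrease and $c_2<c_1/2$. Thus all $w_j\ge0$, and $w_0\ge c_1/2$. For $t\ge0$ and $m\ge1$, the tail of $\nu_m-\nu_0$ is therefore at least half that of $\nu_1-\nu_0$. Integrating over level sets,

$$
\nu_m[G]-\nu_0[G]\ge\tfrac12\big(\nu_1[G]-\nu_0[G]\big),\qquad m\ge1, \tag{14}
$$

for every even $G\ge0$ that is non-decreasing in $|t|$ and has $\nu_1[G]<\infty$. Here

$$
\nu_0=\frac{\Gamma(\alpha+1/2)}{\sqrt\pi\,\Gamma(\alpha)}(1-t^2)^{\alpha-1},\qquad \nu_1=(2\alpha+1)\,t^2\,\nu_0 . \tag{15}
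$$

Appendix I shows that

$$
1-p_0\ge\varepsilon(\psi)/6 . \tag{16}
$$

Combining Eqs. (12), (14) and (16), every such $G$ and every pure state satisfy

$$
\nu_\psi[G]\ge\nu_0[G]+\frac{\varepsilon(\psi)}{12}\big(\nu_1[G]-\nu_0[G]\big). \tag{17}
$$

The last bracket is positive unless $G$ is constant.

### Distortion of the Wigner current

The scale-free form of the quantum current is $S=x^3\Delta J_p$. This is the combination found in Ref. [5] to be constant along the matched trajectory. Consider

$$
\mathcal Q_1=\langle\!\langle W,S\rangle\!\rangle,\qquad \mathcal Q_2=\langle\!\langle S,S\rangle\!\rangle,\qquad \mathcal Q_3=\langle\!\langle x^2\partial_p\Delta J_p,\;x^2\partial_p\Delta J_p\rangle\!\rangle . \tag{18}
$$

The first is the quantifier $\iint W\Delta J_p$ of Ref. [5], with a factor $x$ inserted and integrated over a period. The second is the squared size of the quantum current. The third is the squared residual of $W$ in the Liouville equation.

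By Eqs. (5) and (11), they equal $(\gamma^3/\alpha)\,\nu_\psi[G_1]$, $(\gamma^5/\alpha)\,\nu_\psi[G_2]$ and $(4\gamma^5/\alpha)\,\nu_\psi[G_3]$, where

$$
G_1=\frac{s^2(2-s^2)}{1+s^2},\qquad G_2=\frac{s^4(2-s^2)^2}{(1-s^2)^2(1+s^2)},\qquad G_3=s^2G_2 . \tag{19}
$$

The functions $G_2$ and $G_3$ increase with $|s|$ and are $\nu_1$-integrable for $\alpha>1$. Eq. (17) applies to them directly.

The function $G_1$ is not monotone, but $\tilde G=\min(G_1,1/2)$ is. Their difference is supported on $\Sigma=\{t^2\ge8/9\}$, where it is at most $7/2-2\sqrt3<1/25$. Put $t_*^2=1/(2\alpha+1)\le1/3$. Since $G_1\le t^2$, one has $\tilde G(t_*)\le1/3$. By Eq. (15),

$$
\nu_1[\tilde G]-\nu_0[\tilde G]=\nu_0\Big[\big((2\alpha+1)t^2-1\big)\big(\tilde G-\tilde G(t_*)\big)\Big]\ge\frac53\cdot\frac16\,\nu_0(\Sigma),
$$

because the integrand is non-negative everywhere. Eq. (14) then gives

$$
\nu_m[G_1]-\nu_0[G_1]\ge\Big(\frac5{36}-\frac1{25}\Big)\nu_0(\Sigma)>0,\qquad m\ge1 .
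$$

Thus, for each $\alpha>1$ there are constants $C_i(\alpha)>0$ such that every pure state obeys

$$
\boxed{\,\mathcal Q_i[\psi]\ge\mathcal Q_i^*+C_i(\alpha)\,\varepsilon(\psi),\qquad i=1,2,3.\,} \tag{20}
$$

Here $\mathcal Q_i^*$ is obtained by replacing $\nu_\psi$ with $\nu_0$. It is the value taken by every quasi-Gaussian state, and these states are the only minimizers.

### Classicality

A large residual in the Liouville equation does not by itself imply a large distance from its solutions, since the residual may oscillate. A separate argument is needed for $D$.

The kernels satisfy $u(x,-y)=u^*(x,y)$, and likewise for $v$, so it suffices to take $y>0$. Use the coordinates $\eta=\ln(xy)$ and $s$. Multiplying Eq. (4) by $2xy$ separates it:

$$
\mathcal Nu=\big[-(s\partial_s)^2+4\gamma^2s^2U(s)\big]u\quad(0<s<1),\qquad \mathcal Nv=\big[-(s\partial_s)^2+4\gamma^2s^2\big]v\quad(s>0). \tag{21}
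$$

Both equations hold in the sense of distributions, and they contain the same operator

$$
\mathcal N=-\partial_\eta^2+4e^{2\eta}-2ie^\eta\partial_\tau .
$$

Since $dx\,dy/x^2=\frac12d\eta\,ds$, the distance becomes

$$
D^2=\frac{2\gamma}\pi\int_0^\pi d\tau\int d\eta\int_0^\infty ds\,|u-v|^2, \tag{22}
$$

with $u=0$ for $s\ge1$.

On the Fourier mode $e^{-2in\tau}$, the operator $\mathcal N$ is the Morse operator $-\partial_\eta^2+4e^{2\eta}-4ne^\eta$. Its potential is bounded below, so it is essentially self-adjoint on $C_c^\infty(\mathbb R)$ [20]. By the spectral theorem, $L^2(d\tau\,d\eta)$ is unitarily equivalent to a space $L^2(\Omega)$ on which $\mathcal N$ is multiplication by a real function $\lambda(\omega)$.

Integrate Eq. (21) against a test function of $s$. The resulting averages of $u$ and $v$ lie in the domain of $\mathcal N$, by essential self-adjointness. Now use a countable dense set of test functions. For almost every $\omega$, the functions $e=u(\omega,\cdot)$ and $e_c=v(\omega,\cdot)$ belong to $L^2(ds)$ and solve

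$$
(s\partial_s)^2e=\big(4\gamma^2s^2U-\lambda\big)e\quad(0<s<1),\qquad (s\partial_s)^2e_c=\big(4\gamma^2s^2-\lambda\big)e_c\quad(s>0), \tag{23}
$$

with $e=0$ for $s\ge1$.

The problem has been reduced to comparing solutions of two ordinary differential equations, which is done in Appendix II. Given $M,\delta>0$, there is a $\gamma_0$ such that, for $\gamma\ge\gamma_0$, every real $\lambda$ and every such pair,

$$
\int_0^\infty|e-e_c|^2ds\ge\int_0^1\Big(h(s)-\frac\delta\gamma\Big)|e|^2ds,\qquad h=\min\Big\{\frac{164}{45}\gamma^2s^6,\ \frac M\gamma\Big\}. \tag{24}
$$

Integrate over $\omega$, and use Eq. (11) together with $\langle\!\langle W,W\rangle\!\rangle=(\gamma/\alpha)\,\nu_\psi[g]\le1$. This gives

$$
D^2\ge\frac\gamma\alpha\,\nu_\psi[hg]-\frac\delta\gamma . \tag{25}
$$

It remains to remove the factor $g$. One may assume $D^2\le1/\alpha$, since otherwise Eq. (1) holds already. The triangle inequality gives $D\ge1-\langle\!\langle W,W\rangle\!\rangle^{1/2}$. Hence

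$$
\nu_\psi[1-g]\le1-\langle\!\langle W,W\rangle\!\rangle\le2D\le2\alpha^{-1/2},
$$

so that $\nu_\psi[hg]\ge\nu_\psi[h]-2M/(\gamma\sqrt\alpha)$.

The function $h$ is non-decreasing in $|s|$, so Eq. (17) applies. By Eq. (15), as $\alpha\to\infty$, the variable $Z=\sqrt{8\alpha}\,s$ becomes standard normal under $\nu_0$. Under $\nu_1$, its limiting density has an extra factor $Z^2$. The sixth and eighth normal moments are $15$ and $105$. Letting first $\alpha\to\infty$ and then $M\to\infty$, one finds

$$
\alpha\,\nu_0[h]\to\frac{164}{45}\cdot\frac{15}{512}=\frac{41}{384},\qquad \alpha\,\nu_1[h]\to7\cdot\frac{41}{384}.
$$

None of the error terms depends on $\psi$ or $f$. Therefore, for every $\delta>0$ there is an $\alpha_0$ such that

$$
\boxed{\,\alpha D^2\ge\frac{41}{384}\Big(1+\frac{\varepsilon(\psi)}2\Big)-\delta\,} \tag{26}
$$

for all $\alpha\ge\alpha_0$, all pure states and all classical ensembles. This is Eq. (1).

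Together with Eq. (9), it shows that $\alpha\inf_{\psi,f}D^2\to41/384$. Moreover, $\varepsilon(\psi)\to0$ along any sequence of states that attains this limit.

## V. Inclusion of the cosmological constant and the age of the Universe

For $\ell>0$, the operator in Eq. (2) needs a boundary condition at infinity. Take any self-adjoint realization, for either sign of $\ell$. Let $\psi^{(\ell)}(\tau)$ be the exact evolution of a quasi-Gaussian state, and let $\psi(\tau)$ be its evolution at $\ell=0$.

The function $\psi(\tau)$ has a Gaussian tail and behaves as $x^{\alpha+1/2}$ at the origin, with $\alpha>1$. It therefore belongs to the domain of every realization, and Duhamel's formula applies. In terms of the Pochhammer symbol,

$$
\|x^4\psi\|=\frac{\sqrt{(\alpha+1)_4}}{\mu^2}\le\frac{3(\alpha+1)^2}{\mu^2},\qquad \frac1\mu\le\coth\frac\beta2\le2\coth\beta .
$$

It follows that, for every $\ell$ and $\tau$,

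$$
\|\psi^{(\ell)}(\tau)-\psi(\tau)\|\le6\,|\ell\tau|\,\mathcal E^2 . \tag{27}
$$

The instantaneous distance to the ensemble (8) thus retains its value from Section III as long as $|\ell\tau|\,\mathcal E^2\ll\alpha^{-1/2}$.

For small $\ell>0$, the top of the barrier lies at $x^2\simeq1/(2\ell)$. Since $\langle x^2\rangle\le2\mathcal E$ in the state $\psi(\tau)$, Markov's inequality and Eq. (27) give

$$
\mathrm{Prob}\Big(x^2>\frac1{4\ell}\Big)\le\Big(6\ell\tau\,\mathcal E^2+\sqrt{8\ell\,\mathcal E}\Big)^2 . \tag{28}
$$

In Ref. [5], a perturbative current was used to identify the tunneled probability with $\Omega_\Lambda\simeq0.7$ at $\tau\simeq8\times10^{60}$, which led to $\alpha\sim210$. The couplings used there correspond to $\ell\simeq1.4\times10^{-126}$. For these values and any $\mathcal E\le10^3$, the right-hand side of Eq. (28) is below $10^{-110}$. A probability of order one would require $\mathcal E>10^{31}$. That estimate therefore cannot hold for the exact evolution of the states considered there.

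## VI. Conclusions

The quantum to classical transition of the HL universe has a sharp limit. No pure state comes closer to a classical ensemble of the same purity than $D^2\simeq41/(384\alpha)$. The quasi-Gaussian states reach this limit at every energy, with a positive classical partner. At finite $\alpha$, they alone minimize the distortions (18) of the Wigner current. The states introduced in Ref. [5] for their solvability are thus singled out by the dynamics as the most classical ones.

The lower bounds concern pure states with $\Lambda=0$, and the trajectory average (6). Eq. (20) is exact, whereas Eq. (26) is asymptotic, and the coefficient of $\varepsilon$ in it is not claimed to be optimal. The corresponding optimization for mixed states, for $\Lambda\neq0$, or for the unweighted distance maximized over time remains open.

## Appendix I – Distance to the quasi-Gaussian states

This Appendix proves Eq. (16). Let $\kappa=\alpha+1>2$. The Laguerre generating function gives

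$$
\psi_z=(1-|z|^2)^{\kappa/2}\sum_n\sqrt{\frac{(\kappa)_n}{n!}}\,z^n\varphi_n,\qquad \psi_z\otimes\psi_z=(1-|z|^2)^{\kappa}\sum_n\sqrt{\frac{(2\kappa)_n}{n!}}\,z^n\Phi_{0n}. \tag{29}
$$

The function $Q(z)=|\langle\psi,\psi_z\rangle|^2$ has the form $|F(z)|^2(1-|z|^2)^\kappa$, with $F$ analytic. It tends to zero at the boundary, and its maximum is $T=1-\varepsilon$. With $dm=d^2z/[\pi(1-|z|^2)^2]$, Eq. (29) yields

$$
(\kappa-1)\int Q\,dm=1,\qquad (2\kappa-1)\int Q^2\,dm=p_0 .
$$

Let $n(\xi)=m\{Q>\xi\}$. For functions of this form, Theorem 2.1 of Ref. [15] states that $\xi^{1/\kappa}[n(\xi)+1]$ is non-increasing on $(0,T)$.

Choose $C$ so that $n_*=C\xi^{-1/\kappa}-1$ has the same integral over $(0,T)$ as $n$, namely $1/(\kappa-1)$. This means $\kappa CT^{1-1/\kappa}=1+(\kappa-1)T$. The difference $n-n_*$ changes sign at most once, from positive to negative. Hence

$$
p_0\le(2\kappa-1)\int_0^T2\xi\,n_*\,d\xi=2T-T^2 .
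$$

Thus $1-p_0\ge\varepsilon^2$, which proves Eq. (16) for $\varepsilon\ge1/6$.

Now let $\varepsilon\le1/6$. Dilations and multiplications by $e^{ibx^2}$ act transitively on the quasi-Gaussian states. They also preserve the $m=0$ subspace, and hence $p_0$. One may therefore assume that the maximum of $Q$ is at $z=0$. Stationarity then gives $\psi=a_0\varphi_0+\chi$, with $\chi=\sum_{n\ge2}a_n\varphi_n$ and $\|\chi\|^2=\varepsilon$.

Let $\Pi$ project onto the complement of the $m=0$ subspace. Eq. (29) gives $|\langle\Phi_{0n},\varphi_0\otimes\varphi_n\rangle|^2=(\kappa)_n/(2\kappa)_n$. Therefore

$$
\|\Pi(\varphi_0\otimes\chi+\chi\otimes\varphi_0)\|^2=\sum_{n\ge2}|a_n|^2\Big(2-4\frac{(\kappa)_n}{(2\kappa)_n}\Big)\ge\frac{2\kappa}{2\kappa+1}\,\varepsilon\ge\frac45\,\varepsilon .
$$

Since $\Pi(\varphi_0\otimes\varphi_0)=0$ and $\|\chi\otimes\chi\|=\varepsilon$, one obtains

$$
\sqrt{1-p_0}\ge\sqrt{\tfrac45\,\varepsilon(1-\varepsilon)}-\varepsilon\ge\sqrt{\varepsilon/6}.
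$$

## Appendix II – Comparison of quantum and classical modes

This Appendix proves Eq. (24). Real and imaginary parts can be treated separately, so take $e$ and $e_c$ real, with $\|e\|=1$. Norms are in $L^2(ds)$, and a prime now denotes $s\partial_s$. Write

$$
\langle F\rangle=\int_0^1Fe^2\,ds,\qquad q=4\gamma^2s^2U,\qquad d=e-e_c .
$$

The constants $c$ and $C$ do not depend on $\gamma$ or $\lambda$.

At $s=0$ the indicial exponents are $\pm\sqrt{-\lambda}$. Square integrability gives $e,e'=O(s^{-\theta})$ for some $\theta<1/2$, and both are bounded if $\lambda>0$. The same is true of $e_c$. At $s=1$ the exponents are $1/2\pm\alpha$, so square integrability forces $e=O((1-s)^{\alpha+1/2})$. At infinity, $e_c$ decays exponentially. These properties remove all boundary terms below.

### Three identities

The square $Y=e^2$ satisfies $Y'''=4(q-\lambda)Y'+2q'Y$. Integrating against $\xi(s)\,ds/s$, for a polynomial $\xi$ with $\xi(0)=0$, gives

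$$
\big\langle[4(q-\lambda)\xi'+2q'\xi-\xi''']/s\big\rangle=0 . \tag{30}
$$

For $\xi=s^j$, with $j\ge1$, this reads

$$
16\gamma^2\Big\langle s^{j+1}\,\frac{(j+1)-(j-1)s^2}{(1-s^2)^3}\Big\rangle=j(4\lambda+j^2)\,\langle s^{j-1}\rangle . \tag{31}
$$

In particular $\lambda>-1/4$. By induction,

$$
\langle s^{2k}(1-s^2)^{-3}\rangle\le C_k\Big(\frac{\lambda+1}{\gamma^2}\Big)^k,\qquad k\ge1 . \tag{32}
$$

Next, $Y''=2e'^2+2(q-\lambda)Y$ gives

$$
\int_0^1s^{j-1}e'^2\,ds=\big\langle(\lambda+j^2/2-q)\,s^{j-1}\big\rangle . \tag{33}
$$

Finally, let $\lambda>0$, and set $L=-(s\partial_s)^2+4\gamma^2s^2-\lambda$ and $R=q-4\gamma^2s^2$. On $(0,1)$ one has $Ld=Le=-Re$. Let $b$ be a polynomial divisible by $(1-s^2)^2$, and put $\chi=sb$. Testing against $\chi e\,ds/s$ and integrating by parts,

$$
\langle bR\rangle=\int_0^1d\,\Big[bRe+\frac{\chi''}{s}e+2\frac{\chi'}{s}e'\Big]ds .
$$

By the Cauchy-Schwarz inequality,

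$$
\|d\|\ge\frac{\langle bR\rangle}{\big\|bRe+(\chi''/s)\,e+2(\chi'/s)\,e'\big\|}. \tag{34}
$$

Four ranges of $\lambda$ are now distinguished. The constant $C_1$ is absolute, while $K_0$ and $K_1$ depend on $M$ and $\delta$. The threshold $\gamma_0$ is chosen last.

### (a) $\lambda\le K_0\gamma$

A minimum is bounded by a weighted geometric mean, so $h\le CM^{2/3}s^2$. Eq. (31) gives $\langle s^2\rangle\le(4\lambda+1)/(32\gamma^2)$. For small $K_0$ and large $\gamma$, one has $\langle h\rangle\le\delta/\gamma$. The right-hand side of Eq. (24) is then non-positive.

### (b) $\lambda\ge C_1\gamma^2$

If $e_c=0$ there is nothing to prove. Otherwise, the analogue of Eq. (31) for the probability density $e_c^2/\|e_c\|^2$ gives

$$
\langle s^2\rangle_c=\frac{4\lambda+1}{32\gamma^2},\qquad \langle s^4\rangle_c=\frac{3(4\lambda+9)}{64\gamma^2}\,\langle s^2\rangle_c .
$$

By Cauchy-Schwarz, the probability of $s>1$ is at least $(\langle s^2\rangle_c-1)^2/\langle s^4\rangle_c$. This tends to $2/3$ as $\lambda/\gamma^2\to\infty$, so it exceeds $1/2$ for a suitable $C_1$.

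Since $d=-e_c$ on $s>1$, it follows that $\|e_c\|\le\sqrt2\,\|d\|$. Hence $\|d\|\ge1/(1+\sqrt2)$, and $\|d\|^2\ge M/\gamma\ge\langle h\rangle$ for large $\gamma$.

### (c) $K_1\gamma\le\lambda\le C_1\gamma^2$

Take $\xi=s(1-s^2)^3$ in Eq. (30). Then

$$
\xi'/s\ge1-Cs^2,\qquad |\xi'''/s|\le C,\qquad |4q\xi'+2q'\xi|/s\le C\gamma^2s^2 .
$$

It follows that $4\lambda-C\le C(\gamma^2+\lambda)\langle s^2\rangle$. Thus $\langle s^4\rangle\ge\langle s^2\rangle^2\ge c\lambda^2/\gamma^4$.

Use Eq. (34) with $b=(1-s^2)^2$, for which $bR=4\gamma^2s^4(2-s^2)$. The numerator is at least $c\lambda^2/\gamma^2$. By Eqs. (32) and (33), the denominator is at most $C(\lambda^2/\gamma^2+\sqrt\lambda)$. Therefore

$$
\|d\|^2\ge c\min\{1,\lambda^3/\gamma^4\}\ge c\min\{1,K_1^3/\gamma\}\ge M/\gamma,
$$

once $K_1$ and then $\gamma$ are large.

### (d) $K_0\gamma\le\lambda\le K_1\gamma$

This range determines the constant. All limits here are uniform in $\lambda$ as $\gamma\to\infty$. Put $s_0^2=\lambda/(4\gamma^2)$, which is of order $1/\gamma$, and let $\zeta=s/s_0$.

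By Eq. (32), the fraction in Eq. (31) can be replaced by $j+1$ with a vanishing error. Hence $\langle\zeta^{j+1}\rangle=\frac j{j+1}\langle\zeta^{j-1}\rangle+o(1)$ for odd $j$, and

$$
\langle\zeta^2\rangle\to\tfrac12,\qquad \langle\zeta^4\rangle\to\tfrac38,\qquad \langle\zeta^6\rangle\to\tfrac5{16}.
$$

Choose $b=(2+\zeta^2/3)(1-s^2)^2$. The numerator of Eq. (34) is

$$
\langle bR\rangle=8\gamma^2s_0^4\big[\langle2\zeta^4+\zeta^6/3\rangle+o(1)\big]=8\gamma^2s_0^4\Big[\frac{41}{48}+o(1)\Big].
$$

In the denominator, $\|bRe\|$ and $\|(\chi''/s)e\|$ are $O(1)$, which is negligible compared with $\sqrt\lambda$. Also $\chi'/s=2+\zeta^2+O(s^2(1+\zeta^2))$ and $q=\lambda\zeta^2U$. By Eq. (33), the squared denominator is

$$
4\lambda\big[\langle(2+\zeta^2)^2(1-\zeta^2)\rangle+o(1)\big]=4\lambda\Big[\frac{41}{16}+o(1)\Big].
$$

Inserting $\lambda=4\gamma^2s_0^2$ and $\langle s^6\rangle=[5/16+o(1)]\,s_0^6$, one obtains

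$$
\|d\|^2\ge\Big[\frac{41}{36}-o(1)\Big]\gamma^2s_0^6=\frac{164}{45}\,\gamma^2\langle s^6\rangle-o(1/\gamma)\ge\langle h\rangle-o(1/\gamma).
$$

This completes the proof of Eq. (24).
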